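\documentclass[a4paper,10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XT}{\mathcal{X}_T}
\newcommand{\ST}{\mathcal{S}_T}
\newcommand{\Sqs}{\mathcal{S}_T^{\operatorname{qs-alg}}}

\begin{document}

\title{Chabauty limits of quasi-split groups acting on trees\\ \large A short proof}
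\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stulemeijer proved that the quasi-split simple algebraic groups acting on a locally finite tree $T$ form a closed subset of the space of simple boundary-$2$-transitive groups acting on $T$. We give a short proof, valid in every characteristic and residue characteristic. A bounded sequence of matrices has one limit over a limit field and another in $\Aut(T)$, and one step of Gaussian elimination is enough to compare the two. No integral model and no rigidity theorem is needed. We also recover the explicit description of this closed set, including the degeneration of $\SU_3$ to $\SL_2$ in residue characteristic $2$.
\end{abstract}

\tableofcontents

\section{Introduction}
\begin{flushright}
\begin{minipage}[t]{0.45\linewidth}\itshape\small
L'arbre tient bon ; le roseau plie.\\
\upshape (La Fontaine, \emph{Le Ch\^ene et le Roseau}, 1668)
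\end{minipage}
\end{flushright}

A simple algebraic group of relative rank $1$ over a local field acts on a tree, and this tree retains very little information about the field. A single tree $T$ can therefore carry infinitely many such groups, which must accumulate in the compact Chabauty space of closed subgroups of $\Aut(T)$. One would like to know whether the limits are still algebraic.

To state the answer, let $\XT$ be the set of topologically simple closed subgroups of $\Aut(T)$ that are $2$-transitive on the ends of $T$, with the Chabauty topology. Following Caprace and Radu \cite{CR}, let $\ST$ be the quotient of $\XT$ by topological isomorphism, with the quotient topology. Let $\Sqs\subset\ST$ consist of the classes of the groups $\mathbf G(K)/Z$, where $K$ is a non-archimedean local field and $\mathbf G$ is an absolutely simple, simply connected, quasi-split $K$-group of relative rank $1$ whose Bruhat--Tits tree is isomorphic to $T$. The letter $Z$ always denotes the centre of the group at hand. Our purpose is to give a short proof of the main theorem of \cite{St}.

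\begin{theorem}[{\cite[Theorem~1.1]{St}}]\label{Thm:main}
For every locally finite leafless tree $T$, the set $\Sqs$ is closed in $\ST$.
\end{theorem}

The proof identifies each limit, so it also yields the explicit form of the theorem. We write $\hat\N=\N\cup\{\infty\}$ for the one point compactification of $\N=\{0,1,\dots\}$. The set $\Sqs$ is empty for all trees other than those listed below.

\begin{theorem}[{\cite[Theorems~1.3--1.5]{St}}]\label{Thm:explicit}
Let $q$ be a power of a prime $p$, and let $K$ range over the local fields with residue field $\F_q$.
\begin{enumerate}[\upshape(1)]
\item If $p$ is odd and $T$ is $(q+1)$-regular, then $\Sqs$ is the disjoint union of two clopen sets, formed by the groups $\SL_2(K)/Z$ and by the groups $\SU_3^{L/K}(K)/Z$ with $L/K$ ramified. Each is homeomorphic to $\hat\N$ and accumulates at its only member of characteristic $p$.
\item If $T$ is semiregular of bidegree $(q^3+1,q+1)$, then $\Sqs$ is formed by the groups $\SU_3^{L/K}(K)/Z$ with $L/K$ unramified. It is homeomorphic to $\hat\N$ and accumulates at its only member of characteristic $p$.
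\item If $p=2$ and $T$ is $(q+1)$-regular, then $\Sqs$ is formed by the two families in \textup{(1)} and is homeomorphic to $\hat\N^2$. Its first Cantor--Bendixson derivative consists of the members of characteristic $2$, and its second of the single point $\SL_2(\F_q(\!(X)\!))/Z$. The groups $\SL_2(K)/Z$ form a closed copy of $\hat\N$ accumulating at that point.
\end{enumerate}
\end{theorem}

The proof in \cite{St} treats $\SL_2$ and three kinds of unitary groups in turn. For each of them, it proves that an explicit integral model is smooth, and uses Hensel's lemma to describe the action on a ball of $T$ in terms of a finite ring. This gives the convergence of vertex stabilisers. The limit of the whole groups is then recognised by the theorems of Caprace--Stulemeijer \cite{CS} and Pink \cite{Pi}.

We never describe the action on a ball. Given matrix groups $G_i$ whose images in $\Aut(T)$ converge to $H$, we argue as follows.
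\begin{enumerate}
\item In suitable coordinates, Gaussian elimination gives a Cartan decomposition of $G_i$ (Lemma~\ref{Lem:Cartan}). It forces the distance by which a matrix moves a base vertex to be twice the largest order of a pole of its entries (Lemma~\ref{Lem:displacement}).
\item Let $\Gamma$ be the group of bounded sequences in $\prod G_i$. Taking limits of entries along an ultrafilter maps $\Gamma$ onto a quasi-split group $G$ (Proposition~\ref{Prop:matrix limit}). Taking limits in $\Aut(T)$ maps $\Gamma$ onto $H$.
\item The image in $H$ of the kernel of $\Gamma\to G$ is a normal subgroup fixing a vertex, so it is trivial. Hence $G$ maps onto $H$, and $H\cong G/Z$ (Theorem~\ref{Thm:limit}).
\end{enumerate}
The proof of Theorem~\ref{Thm:main} is complete at the end of Section~\ref{Sec:convergence}. Section~\ref{Sec:explicit} serves only for Theorem~\ref{Thm:explicit}. The additional results of \cite{St} on the non-quasi-split groups $\SL_2(D)$ are not considered here.

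Several ingredients come from earlier work. The rescaled hermitian form, the divided trace $\tau$, and the passage from a $3\times3$ matrix to its four corners all appear in \cite[Section~7]{St}, where the integral model is derived from the work of Bruhat and Tits. That paper credits the first computation of the limits of $\SL_2$ to Radu. The approximation of one local field by others goes back to Krasner; see Deligne \cite{De}. It was combined with the Cartan decomposition by Kazhdan \cite{Ka}, and applied to buildings of type $\tilde A_n$ by de la Salle and Tessera \cite{dlST}. Ultralimits of metric spaces are due to van den Dries and Wilkie \cite{vdDW}, and Kramer and Tent \cite{KT} describe asymptotic cones of symmetric spaces by means of algebraic groups over a limit field. The contribution of this note is the direct comparison of the two limits in the steps above.

\section{The quasi-split groups of relative rank \texorpdfstring{$1$}{1}}\label{Sec:groups}

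\subsection{Definitions}
All local fields are non-archimedean. Let $K$ be one, with residue field $\F_q$. We use three classical facts.
\begin{enumerate}[(A)]
\item An absolutely simple, simply connected, quasi-split $K$-group of relative rank $1$ is isomorphic to $\SL_2$ or to $\SU_3^{L/K}$. The latter is the special unitary group of the form $\bar x_1y_3+\bar x_2y_2+\bar x_3y_1$ over a separable quadratic extension $L/K$ \cite[Table~II]{Ti66}.
\item The Bruhat--Tits tree is $(q+1)$-regular for $\SL_2$, and for $\SU_3^{L/K}$ with $L/K$ ramified. It is semiregular of bidegree $(q^3+1,q+1)$ for $\SU_3^{L/K}$ with $L/K$ unramified \cite[4.2 and 4.3]{Ti79}.
\item In each case, the group of $K$-points is simple modulo its centre \cite[Chapter~II]{Di}.
\end{enumerate}

Given a separable quadratic extension $L/K$, choose a generator $c$ of the non-zero ideal $\Tr(\OO_L)$ of $\OO_K$, and put
\[
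\tau(x)=\frac{x+\bar x}{c},\qquad \langle x,y\rangle=\bar x_1y_3+c\,\bar x_2y_2+\bar x_3y_1 .
\]
Thus $\tau\colon L\to K$ is $K$-linear and $\tau(\OO_L)=\OO_K$. The substitution $\diag(c,1,1)$ turns $\langle\cdot,\cdot\rangle$ into $c$ times the form in (A), so the two special unitary groups are isomorphic.

\begin{definition}
A \emph{standard group} $G$ is either $\SL_2(K)$ (the \emph{split} case, in which we put $L=K$ and $\bar x=x$) or the subgroup of $\SL_3(L)$ preserving $\langle\cdot,\cdot\rangle$ (the \emph{unitary} case). Let $\omega$ be the valuation of $L$ with value group $\Z$, and let $\pi$ be a uniformiser of $L$. For $g\in G$ we put
\[
\ell(g)=-\min_{j,k}\omega(g_{jk}).
\]
The matrices of $G$ with entries in $\OO_L$ form a compact open subgroup $P$, and $\ell$ is invariant under left and right multiplication by $P$.
\end{definition}

Let $U$ be the group of upper unitriangular matrices in $G$. In the split case, put $w=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$ and $a(t)=\diag(t,t^{-1})$ for $t\in L^\times$. In the unitary case, put
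\[
w=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
a(t)=\begin{pmatrix}t&0&0\\0&\bar t/t&0\\0&0&1/\bar t\end{pmatrix},\qquad
n(u,v)=\begin{pmatrix}1&-c\bar u&v\\0&1&u\\0&0&1\end{pmatrix}.
\]
Then the diagonal matrices of $G$ are the $a(t)$, and $U$ consists of the $n(u,v)$ with
\begin{equation}\label{Eq:root}
\tau(v)+u\bar u=0 .
\end{equation}
The reason for our choice of $c$ is that, by \eqref{Eq:root},
\begin{equation}\label{Eq:integral}
n(u,v)\in U\ \text{ and }\ v\in\OO_L\quad\Longrightarrow\quad n(u,v)\in P .
\end{equation}

\subsection{Gaussian elimination}

\begin{lemma}\label{Lem:Cartan}
Let $G$ be a standard group.
\begin{enumerate}[\upshape(i)]
\item $G$ is generated by $w$, $U$ and the matrices $a(t)$.
\item Let $g\in G$, and let $t$ have least valuation among the four corner entries of $g$. Then $\ell(g)=-\omega(t)\geq0$ and $g\in P\,a(\pi^{-1})^{\ell(g)}P$.
\end{enumerate}
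\end{lemma}
\begin{proof}
Multiplying $g$ by $w\in P$ on the left or on the right permutes its corners up to sign, so we may assume that $t=g_{11}$. We claim that $t\neq0$ and that
\[
g=k\,a(t)\,k'\qquad\text{with } k\in P\cap wUw^{-1},\quad k'\in P\cap U .
\]
In the split case, take $k=\begin{psmallmatrix}1&0\\g_{21}/t&1\end{psmallmatrix}$ and $k'=\begin{psmallmatrix}1&g_{12}/t\\0&1\end{psmallmatrix}$.

In the unitary case, the first column of $g$ is non-zero and isotropic, so $g_{11}$ and $g_{31}$ do not both vanish. Hence $t\ne0$, and this column is $t\,(1,-u,v)$, where $(u,v)$ satisfies \eqref{Eq:root} and $v=g_{31}/t\in\OO_L$. The lower unitriangular matrix $k=w\,n(u,v)\,w^{-1}$ has first column $(1,-u,v)$, and lies in $P$ by \eqref{Eq:integral}. Now $k^{-1}g$ preserves the line $Le_1$, hence also its orthogonal $Le_1+Le_2$, so it is upper triangular. It has the same first row as $g$. Therefore $k^{-1}g=a(t)\,n(u',v')$ with $v'=g_{13}/t\in\OO_L$, and $k'=n(u',v')$ lies in $P$ by \eqref{Eq:integral}. This proves the claim, and with it (i).

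If $\omega(t)$ were positive, the lower right entry of $k\,a(t)\,k'$ would lie in $1/\bar t+\OO_L$ and have negative valuation, against the choice of $t$. So $\omega(t)\le0$ and $\ell(g)=\ell(a(t))=-\omega(t)$. Finally, $a(t)\in a(\pi^{-1})^{-\omega(t)}P$.
\end{proof}

\section{The action on the tree}\label{Sec:tree}

From now on $T$ is one of the trees in (B), and $d$ is its combinatorial distance. Let $H\in\XT$. By \cite[Lemma~3.1.1]{BM}, every vertex stabiliser in $H$ is transitive on the ends of $T$, hence on the neighbours of the vertex. Being infinite and topologically simple, $H$ has no closed subgroup of index $2$, so it preserves the bipartition of $T$. It follows that \emph{the $H$-orbit of a vertex $o$ is the set of vertices at even distance from $o$}. It also follows that \emph{a normal subgroup of $H$ fixing a vertex is trivial}, since its closure is a proper closed normal subgroup.

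\begin{lemma}\label{Lem:displacement}
Let $G$ be a standard group, let $H\in\XT$, and let $\rho\colon G\to H$ be a continuous surjective homomorphism. There is a vertex $o$ such that
\[
d(o,\rho(g)o)=2\ell(g)\qquad\text{for all }g\in G .
\]
\end{lemma}
\begin{proof}
The compact group $\rho(P)$ acts without inversion, so it fixes a vertex $o$. Put $s=\rho(a(\pi^{-1}))$ and $f(r)=d(o,s^ro)$ for $r\in\N$. By Lemma~\ref{Lem:Cartan}, $d(o,\rho(g)o)=f(\ell(g))$. In view of the description of the orbit $Ho$, the image of $f$ is exactly $2\N$. In particular $f$ is unbounded, so $s$ is hyperbolic. If $\lambda>0$ is its translation length and $\delta$ is the distance from $o$ to its axis, then $f(r)=r\lambda+2\delta$ for $r\geq1$. Thus $f$ is a strictly increasing map from $\N$ onto $2\N$, which means that $f(r)=2r$.
\end{proof}

\section{Arithmetic limits}\label{Sec:arithmetic}

Fix a non-principal ultrafilter on $\N$. The symbol $\lim$ and the words ``almost all'' refer to this ultrafilter.

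\subsection{Local fields}
Let $(L_i)$ be a sequence of local fields whose residue fields have the same cardinality $Q$. Call $(x_i)\in\prod L_i$ \emph{bounded} if $\omega(x_i)$ is bounded below. Let $L=\lim L_i$ be the ring of bounded sequences modulo the ideal of those with $\lim\omega(x_i)=\infty$. We write $\lim x_i$ for the class of $(x_i)$, and set
\[
\omega(\lim x_i)=\lim\omega(x_i)\in\Z\cup\{\infty\}.
\]

\begin{lemma}\label{Lem:field}
$(L,\omega)$ is a local field whose residue field has $Q$ elements.
\end{lemma}
\begin{proof}
If $x=\lim x_i\neq0$, then $\omega(x_i)=\omega(x)$ for almost all $i$, and inverting these terms gives an inverse of $x$. So $L$ is a discretely valued field, with uniformiser $\pi=\lim\pi_i$. Let $s_{i,1},\dots,s_{i,Q}\in\OO_{L_i}$ represent the residue classes of $L_i$. An ultrafilter contains exactly one part of any finite partition, so the $Q$ elements $s_j=\lim s_{i,j}$ represent the residue classes of $L$. Every series $\sum_{k\ge0}s_{j(k)}\pi^k$ converges in $L$, namely to $\lim_i\sum_{k\ge0}s_{i,j(k)}\pi_i^k$. Hence $L$ is complete.
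\end{proof}

\subsection{Quadratic extensions}
Let $L_i/K_i$ be separable quadratic extensions, all ramified or all unramified, where each $K_i$ has residue field $\F_q$. Let $c_i$ and $\tau_i$ be as in Section~\ref{Sec:groups}. Then $K=\lim K_i$ is a subfield of $L=\lim L_i$. By Lemma~\ref{Lem:field}, $L/K$ is an extension of local fields with the same ramification index and residue degree as $L_i/K_i$. In particular $[L:K]=2$.

Put $c=\lim c_i$. The conjugations preserve $\omega$, and $\omega(\tau_i(x))\geq\omega(x)-1$ because $\tau_i$ is $K_i$-linear and maps $\OO_{L_i}$ into $\OO_{K_i}$. So these maps pass to the limit. They give a $K$-automorphism $x\mapsto\bar x$ of $L$ and a $K$-linear map $\tau\colon L\to K$, with
\[
x\bar x\in K,\qquad x+\bar x=c\,\tau(x),\qquad\tau(\OO_L)=\OO_K .
\]

\begin{lemma}\label{Lem:pair}
\begin{enumerate}[\upshape(i)]
\item If $c\neq0$, then $L/K$ is separable, $x\mapsto\bar x$ is its non-trivial automorphism, and $c$ generates $\Tr(\OO_L)$.
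\item If $c=0$, then $L$ has characteristic $2$, the conjugation is trivial, and $K=\{x^2\mid x\in L\}$. In particular $L/K$ is ramified.
\item In both cases, every solution $(u,v)\in L\times L$ of \eqref{Eq:root} is the limit of a bounded sequence of solutions $(u_i,v_i)\in L_i\times L_i$ of $\tau_i(v_i)+u_i\bar u_i=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the conjugation were trivial, we would have $2L=c\,\tau(L)=K$, which is impossible since $2L$ is $0$ or $L$. The rest follows.

(ii) We have $\bar x=-x$ for all $x$. Taking $x=1$ gives $2=0$, so $\bar x=x$ and $x^2=x\bar x\in K$. A local field of characteristic $2$ is a Laurent series field over a finite field, so it has degree $2$ over its subfield of squares. That subfield is therefore $K$.

(iii) Write $u=\lim u_i$ and $v=\lim v_i$. The errors $\varepsilon_i=\tau_i(v_i)+u_i\bar u_i\in K_i$ are bounded and have limit $0$. Choose $\theta_i\in\OO_{L_i}$ with $\tau_i(\theta_i)=1$, and replace $v_i$ by $v_i-\varepsilon_i\theta_i$.
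\end{proof}

\section{Convergence of quasi-split groups}\label{Sec:convergence}

Let $(G_i)$ be a sequence of standard groups with Bruhat--Tits tree $T$, all split or all unitary. By (B), the tree determines $q$ and, in the unitary case, the ramification index. So Section~\ref{Sec:arithmetic} provides $K$, $L$ and, in the unitary case, $c$.

\begin{definition}
The \emph{limit group} $G$ of $(G_i)$ is
\begin{itemize}
\item $\SL_2(K)$, if the $G_i$ are split;
\item the unitary group attached to $L/K$ and $c$, if the $G_i$ are unitary and $c\ne0$;
\item $\SL_2(L)$, if the $G_i$ are unitary and $c=0$.
\end{itemize}
We let $\Gamma$ be the group of sequences $(g_i)\in\prod G_i$ for which $\ell(g_i)$ is bounded.
\end{definition}

By Lemma~\ref{Lem:pair} and (B), \emph{$G$ is a standard group with Bruhat--Tits tree $T$}. Indeed, in the first two cases $q$ and the ramification index are unchanged. In the third case the $L_i/K_i$ are ramified, so $T$ is $(q+1)$-regular and $L$ has residue field $\F_q$.

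\subsection{The limit of the matrices}

\begin{proposition}\label{Prop:matrix limit}
There is a surjective homomorphism $\beta\colon\Gamma\to G$ such that $\ell(\beta(\gamma))=\lim\ell(g_i)$ for all $\gamma=(g_i)\in\Gamma$.
\end{proposition}
\begin{proof}
Let $g=\lim g_i$, the limit being taken entry by entry. This matrix has determinant $1$, and $\gamma\mapsto g$ is a homomorphism. If the $G_i$ are unitary, then $g$ preserves the form $\bar x_1y_3+c\,\bar x_2y_2+\bar x_3y_1$ on $L^3$. So in the first two cases $g\in G$, and we put $\beta(\gamma)=g$.

In the third case, the form is $x_1y_3+x_3y_1$ in characteristic $2$. It is alternating, with radical $Le_2$. Hence $g$ induces a symplectic transformation of the plane $L^3/Le_2$, and we let $\beta(\gamma)$ be its matrix:
\[
\beta(\gamma)=\begin{pmatrix}g_{11}&g_{13}\\g_{31}&g_{33}\end{pmatrix}\in\SL_2(L).
\]
In all cases the corners of $\beta(\gamma)$ are the limits of the corners of the $g_i$. So the formula for $\ell$ follows from Lemma~\ref{Lem:Cartan}(ii).

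For surjectivity, it suffices to lift the generators of Lemma~\ref{Lem:Cartan}(i). The element $w$ is the image of $(w)_i$. The element $a(t)$ is the image of $(a(t_i))_i$, where $t=\lim t_i$ and $\omega(t_i)=\omega(t)$ for all $i$. Elements of $U$ clearly lift in the first case, and they lift in the second by Lemma~\ref{Lem:pair}(iii). In the third case, let $v\in L$. By Lemma~\ref{Lem:pair}(ii), $\tau(v)=u^2$ for some $u\in L$, and then $(u,v)$ solves \eqref{Eq:root}. With $(u_i,v_i)$ as in Lemma~\ref{Lem:pair}(iii), the sequence $(n(u_i,v_i))_i$ maps to $\begin{psmallmatrix}1&v\\0&1\end{psmallmatrix}$.
\end{proof}

\subsection{The limit in \texorpdfstring{$\Aut(T)$}{Aut(T)}}

The Chabauty space of $\Aut(T)$ is metrisable. If $H_i\to H$ in this space, then every element of $H$ is the limit of a convergent sequence of elements $h_i\in H_i$, and every cluster point of a sequence of elements $h_i\in H_i$ lies in $H$; see \cite[Lemma~2.1]{CR}.

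\begin{theorem}\label{Thm:limit}
Suppose that $H_i\to H$ in $\XT$, and that $H_i\cong G_i/Z$ as topological groups. Then $H\cong G/Z$ as topological groups, where $G$ is the limit group of $(G_i)$.
\end{theorem}
\begin{proof}
Let $\rho_i\colon G_i\to H_i$ be the given surjections, and let $o_i$ be the vertices provided by Lemma~\ref{Lem:displacement}. After composing each $\rho_i$ with an inner automorphism of $H_i$, we may assume that all the $o_i$ are endpoints of one edge. Then almost all of them equal the same vertex $o$, and we discard the other indices.

The sets $\{h\in\Aut(T)\mid d(o,ho)\le r\}$ are compact, so we can define a homomorphism
\[
\alpha\colon\Gamma\to\Aut(T),\qquad\alpha((g_i))=\lim\rho_i(g_i).
\]
Its image lies in $H$. It is all of $H$, because a convergent sequence of elements $\rho_i(g_i)$ moves $o$ by a bounded distance, so that $(g_i)\in\Gamma$. By Lemma~\ref{Lem:displacement} and Proposition~\ref{Prop:matrix limit},
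\[
d(o,\alpha(\gamma)o)=2\lim\ell(g_i)=2\ell(\beta(\gamma))\qquad\text{for all }\gamma=(g_i)\in\Gamma .
\]
In particular, the normal subgroup $\alpha(\ker\beta)$ of $H$ fixes $o$, and is therefore trivial. So $\alpha=\varphi\circ\beta$ for a surjective homomorphism $\varphi\colon G\to H$, which satisfies
\begin{equation}\label{Eq:phi}
d(o,\varphi(g)o)=2\ell(g)\qquad\text{for all }g\in G .
\end{equation}

The stabilisers of the vertices in $Ho$ form a subbasis of identity neighbourhoods in $H$, since every other vertex lies between two of these. By \eqref{Eq:phi}, their preimages in $G$ are conjugates of the open subgroup $P$. Hence $\varphi$ is continuous. By \eqref{Eq:phi} again it is proper, so it induces a topological isomorphism $G/\ker\varphi\cong H$. The topologically simple non-abelian group $H$ has trivial centre, so $\ker\varphi\supset Z$, and equality holds by (C).
\end{proof}

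\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By (A) and (B), the set $\Sqs$ is empty unless $T$ is one of the trees in (B). For such a tree, we must show that the preimage of $\Sqs$ is closed in $\XT$. Let $H_i\to H$ in $\XT$, where $H_i\cong G_i/Z$ for standard groups $G_i$ with Bruhat--Tits tree $T$. Passing to a subsequence, we may assume that the $G_i$ are all split or all unitary. Their limit group $G$ is a standard group with Bruhat--Tits tree $T$, and $H\cong G/Z$ by Theorem~\ref{Thm:limit}.
\end{proof}

\section{The homeomorphism type of \texorpdfstring{$\Sqs$}{the set of quasi-split groups}}\label{Sec:explicit}

To deduce Theorem~\ref{Thm:explicit}, we use four more published results, as does \cite{St}.
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item $\XT$ is compact and $\ST$ is compact Hausdorff \cite[Theorem~1.2]{CR}. Hence $\ST$ is metrisable.
\item If $G/Z\cong G'/Z$ for two standard groups, then the corresponding adjoint algebraic groups are isomorphic over an isomorphism of the ground fields \cite[Corollaire~8.13]{BT}. As $L$ is the minimal splitting field, the class of $G/Z$ determines the pair $(K,L)$ up to isomorphism.
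\item By Krasner's lemma, the extension of a local field defined by a monic separable irreducible polynomial is a locally constant function of its coefficients. Moreover, $\Q_p$ has finitely many extensions of each degree \cite[Chapter~II, \S2 and \S5]{La}.
\item A countable compact metrisable space whose second Cantor--Bendixson derivative is a single point is homeomorphic to $\hat\N^2$ \cite[Th\'eor\`eme~1]{MS}.
\end{enumerate}

By (D) and Theorem~\ref{Thm:limit}, every sequence of standard groups with tree $T$ has a subsequence whose classes converge in $\ST$ to the class of the limit group of that subsequence. For a standard group $G$ of residue characteristic $p$, put
\[
e(G)=\omega(p),\qquad m(G)=\begin{cases}\omega(c)&\text{if $G$ is unitary,}\\ \infty&\text{if $G$ is split.}\end{cases}
\]
By (E), these define maps $e,m\colon\Sqs\to\hat\N$. Both are \emph{continuous}, because the limit group satisfies $e(G)=\lim e(G_i)$ and $m(G)=\lim m(G_i)$ in each of its three cases.

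\begin{proof}[Proof of Theorem~\ref{Thm:explicit}]
The lists of groups come from (A) and (B). The space $\Sqs$ is compact by Theorem~\ref{Thm:main}. The fibre of $e$ over a finite value is open, and is finite by (F). So the members of characteristic $0$ are isolated and countable in number. Let $\Q_q$ be the unramified extension of $\Q_p$ with residue field $\F_q$. Each family in the theorem is infinite, since it has members over all the fields $\Q_q(p^{1/i})$.

In characteristic $p$ we have $K=\F_q(\!(X)\!)$, where $X$ is any uniformiser. So there is one split group and one unramified unitary group. If $p$ is odd there is also just one ramified unitary group, since $L=K(\sqrt X)$ for a suitable choice of $X$.

The split family is $m^{-1}(\infty)$, and for odd $p$ the unitary family is $m^{-1}(0)$. Hence each family in (1) and (2), as well as the split family in (3), is an infinite compact metrisable space in which every point is isolated, except possibly the one of characteristic $p$. Such a space is homeomorphic to $\hat\N$ and accumulates at that point. This proves (1), (2) and the last assertion of (3).

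Now let $p=2$ and let $T$ be regular. For a unitary group of characteristic $2$, the extension $L/K$ is defined by an Eisenstein polynomial, whose constant term we may take as $X$:
\[
Y^2-bY+X,\qquad b=\textstyle\sum_{j\ge1}b_jX^j\neq0,\quad b_j\in\F_q .
\]
This group is not isolated. Indeed, let $K_i=\Q_q(\pi_i)$ with $\pi_i^i=2$, and define $L_i/K_i$ by the polynomial
\[
Y^2-\bigl(\textstyle\sum_{j\geq1}[b_j]\pi_i^j\bigr)Y+\pi_i ,
\]
where $[\,\cdot\,]$ is the Teichm\"uller lift. Along any subsequence, $\lim K_i$ has characteristic $2$, and $x\mapsto\lim[x]$ is its Teichm\"uller lift. So $\lim K_i=\F_q(\!(X)\!)$ with $X=\lim\pi_i$, and $\lim L_i$ contains a root of $Y^2-bY+X$. The limit pair is thus $(K,L)$, and the given group is a limit of groups of characteristic $0$. Consequently the first derivative of $\Sqs$ is exactly $e^{-1}(\infty)$.

For the polynomial above we have $\Tr(\OO_L)=b\,\OO_K$, so $m=2r$ precisely when $b\in X^r\OO_K^\times$. This set is compact and non-empty for every $r\geq1$. By (F), the restriction of $m$ to $e^{-1}(\infty)$ therefore has finite fibres and takes infinitely many values. Hence $e^{-1}(\infty)$ is a countably infinite compact set, and its only accumulation point is its member with $m=\infty$, namely $\SL_2(\F_q(\!(X)\!))/Z$. We conclude by (G).
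\end{proof}

\end{document}
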